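\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Baum-Connes for $3$-manifold groups, without hierarchies]{The Baum-Connes Conjecture for\\ $3$-manifold groups, without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Matthey, Oyono-Oyono and Pitsch that fundamental groups of orientable $3$-manifolds satisfy the Baum-Connes Conjecture With Coefficients. An elementary argument with a minimal counterexample replaces the torus decomposition and the theory of Haken hierarchies. Geometrization enters only through the hypothesis of the original theorem, which concerns closed non-Haken manifolds.
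\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Our $3$-manifolds are Hausdorff and second countable, and may have boundary. They are connected unless they arise by cutting; surfaces may be disconnected. Every $3$-manifold can be triangulated, and we work piecewise linearly.

Let $G$ be a countable discrete group. A closed oriented manifold $V$ of any dimension, a map $f\colon V\to BG$ and a class $\alpha\in H^*(BG;\bbQ)$ determine a \emph{higher signature} $\langle f^*\alpha\cup\mathcal{L}_V,[V]\rangle$, where $\mathcal{L}_V$ is the Hirzebruch class. The \emph{Novikov Conjecture} for $G$ asks that these numbers be oriented homotopy invariants of $(V,f)$. It follows from the \emph{Baum-Connes Conjecture With Coefficients} for $G$, abbreviated BCC, which asks that the assembly map
$$
K_*^G(\underline{E}G;\mathcal{A})\longrightarrow K_*(\mathcal{A}\rtimes_r G)
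$$
be bijective for every separable $G$-$C^*$-algebra $\mathcal{A}$. For torsion-free $G$, BCC also implies that $0$ and $1$ are the only idempotents of $C^*_rG$ and of $\bbC G$. See \cite{BCH,Val} for both implications.

Our aim is a simpler proof of the following result of Matthey, Oyono-Oyono and Pitsch \cite[Thm.~1.1]{MOP}.

\begin{Thm}\label{thm-main}
Assume Thurston's Hyperbolization Conjecture. Let $M$ be any orientable $3$-manifold, possibly non-compact and possibly with boundary. Then $\pi_1(M)$ satisfies BCC, and hence the Novikov Conjecture.
\end{Thm}

\begin{Rem}
Call a closed orientable irreducible $3$-manifold \emph{exceptional} if its fundamental group is infinite and it is neither Haken, nor Seifert, nor hyperbolic. As in \cite{MOP}, the Hyperbolization Conjecture is the statement that no exceptional manifold exists. Perelman has since proved this (see \cite{BBBMP}), so the conclusion of Theorem~\ref{thm-main} holds unconditionally.
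\end{Rem}

We also recover the sharper compact statement \cite[Thm.~1.4]{MOP}, which does not depend on that conjecture.

\begin{Thm}\label{thm-compact}
Let $M$ be a compact orientable $3$-manifold. If $\pi_1(P)$ satisfies BCC for every exceptional prime summand $P$ of $M$, then so does $\pi_1(M)$.
\end{Thm}

The idea is to follow a single $\pi_1$-injective submanifold whose group fails BCC. Such a submanifold survives surgery along \emph{any} disc, on either side of its boundary, so it is easily put in normal position. We take one with the fewest hexagons in the $2$-skeleton, and one further cut shows that its boundary consists of spheres (Proposition~\ref{prop-spheres}). This leaves only the closed non-Haken manifolds to consider.

\begin{Rem}
We know of three other routes to Theorem~\ref{thm-main}.
\begin{itemize}
\item[(a)] The proof in \cite{MOP} uses the Jaco-Shalen-Johannson decomposition. It quotes the Haken case from \cite{BBV,Oyono0,Tu}, where it rests on hierarchies. It also uses permanence of BCC under actions on trees, under extensions \cite{Oyono2} and under increasing unions \cite{BMP}.
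\item[(b)] One can cut into geometric pieces and apply permanence for trees, as is done for graph manifolds in \cite{FLS}. This trades hierarchies for the much deeper geometrization of Haken manifolds.
\item[(c)] By \cite{FL,KL}, all $3$-manifold groups lie in Linnell's class $\mathcal{C}$. They therefore have the Haagerup property, and \cite{HK} applies. This also covers non-orientable manifolds, which we do not treat. However, it needs the virtual fibering theorems of Agol, Wise and Przytycki-Wise in addition to geometrization.
\end{itemize}
The proof below uses no torus decomposition, no hierarchy, no Haken finiteness theorem and no geometry of Haken manifolds. Of the three permanence theorems it keeps only the first. Like the other routes, it uses prime decompositions, Scott's work on finitely generated groups, and the Higson-Kasparov theorem.
\end{Rem}

\begin{Rem}
The tools are classical. The normalizing moves and the count of regions in a triangle are due to Kneser \cite{Kne} and Haken \cite{Hak}. Normalizing one surface behind another is a barrier argument, as in \cite{JR}. Jaco \cite[Ch.~IV]{Jaco} controls hierarchies by means of closed surfaces, and complexities that behave well under cutting appear in \cite{Wal,Mat,DP}. Proposition~\ref{prop-spheres} could itself be deduced from the existence of hierarchies. Our contribution is its direct proof. That proof compares just two submanifolds, and neither has to be irreducible or to have incompressible boundary.
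\end{Rem}

\section{The proofs}

We first fix terminology and state the results that we quote. A $3$-manifold is \emph{irreducible} if each embedded $2$-sphere in its interior bounds a ball. A closed orientable irreducible $3$-manifold is \emph{Haken} if it contains an embedded closed connected orientable surface of positive genus which is $\pi_1$-injective.

\begin{itemize}
\item[(A)] (Higson-Kasparov \cite{HK}.) Countable groups with the Haagerup property satisfy BCC. This property holds for amenable groups, free groups and discrete subgroups of $\mathrm{SO}(3,1)$. It passes to finite direct products, and from a normal subgroup $K$ to $G$ when $G/K$ is amenable \cite[Chs.~1 and~6]{CCJJV}.
\item[(B)] (Oyono-Oyono \cite{Oyono1}.) If a countable group acts on a tree without inversions, and all vertex stabilizers satisfy BCC, then so does the group.
\item[(C)] (Scott \cite{Sco1}.) A $3$-manifold with finitely generated fundamental group contains a compact $3$-dimensional submanifold whose inclusion is an isomorphism on $\pi_1$.
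\item[(D)] (Kneser; \cite[Ch.~3]{Hemp}.) A compact orientable $3$-manifold is a finite connected sum of prime manifolds, each irreducible or homeomorphic to $S^1\times S^2$.
\item[(E)] (Loop Theorem; \cite[Ch.~4]{Hemp}.) Let $S$ be a compact connected surface in the boundary of a $3$-manifold. If $S$ is not $\pi_1$-injective, then some simple closed curve in $S$ bounds a properly embedded disc in the manifold, but no disc in $S$.
\item[(F)] (\cite[\S\S2--3]{Sco2}.) The fundamental group of a closed Seifert manifold has a cyclic normal subgroup such that the quotient contains the group of a closed orientable surface, possibly $S^2$, with finite index.
\end{itemize}

Call a countable group \emph{bad} if it fails BCC. Let $M$ be a compact orientable $3$-manifold. A \emph{witness} in $M$ is a compact connected $3$-dimensional submanifold $N\subset\Int M$ such that $\pi_1(N)$ is bad and injects into $\pi_1(M)$. The trivial group is not bad, so \emph{no witness lies in a ball}.

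\begin{Lem}[Cutting]\label{lem-cut}
Let $N$ be a compact $3$-manifold with bad fundamental group. Let $S\subset N$ be a compact, two-sided, properly embedded surface with $\pi_1$-injective components. Then some component of $N$ cut along $S$ has a bad fundamental group, and this group injects into $\pi_1(N)$.
\end{Lem}

\begin{proof}
By van Kampen's theorem, the groups of the components are the vertex groups of a graph of groups with fundamental group $\pi_1(N)$. In particular they inject. Apply (B) to the Bass-Serre tree \cite{Serre}.
\end{proof}

\begin{Lem}[Surgery]\label{lem-surgery}
Let $N$ be a witness, and let $D\subset\Int M$ be an embedded disc with $D\cap\partial N=\partial D$. Then there is a witness $N^*$, lying in the union of $N$ and a thin neighbourhood of $D$, whose boundary is obtained from $\partial N$ by surgery along $D$ and possibly discarding components. Every loop in $N^*$ is homotopic within $N^*$ to a loop in $N$.
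\end{Lem}

\begin{proof}
If $D\subset N$, apply Lemma~\ref{lem-cut} to $D$. Otherwise, attach a thickening of $D$ to $N$ as a $2$-handle. The curve $\partial D$ is null-homotopic in $M$, hence in $N$, so the handle changes neither $\pi_1(N)$ nor its map to $\pi_1(M)$.
\end{proof}

\begin{Prop}\label{prop-spheres}
A compact orientable $3$-manifold $M$ with bad fundamental group contains a witness whose boundary is a union of spheres.
\end{Prop}

\begin{proof}
Triangulate $M$ so that $\partial M$ is a full subcomplex, and let $X$ be the $2$-skeleton. In this proof, witnesses are required to miss the vertices and to have boundary transverse to the edges and triangles.

Call a witness $N$ \emph{normal} if $\partial N$ meets each triangle only in arcs joining distinct sides. Finitely many disjoint arcs of this kind divide a triangle into regions of three types:
\begin{itemize}
\item regions containing a vertex;
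\item \emph{bands}, that is, quadrilaterals between two parallel arcs;
\item at most one \emph{hexagon}, which meets all three sides and contains no vertex.
\end{itemize}
So a normal witness $N$ meets the triangles in bands and hexagons. Let $h(N)$ be its number of hexagons. Removing from $M$ a thin neighbourhood of $\partial M$ and of the vertices gives a normal witness. We may therefore choose a normal witness $N$ with $h(N)$ minimal.

\smallskip
\emph{Step 1. We may assume that $\partial N$ meets each tetrahedron in discs.}
Given a tetrahedron $\Delta$, take a slightly smaller ball $B\subset\Int\Delta$ such that $\partial N$ crosses the collar $\Delta\smallsetminus\Int B$ in vertical annuli. Apply Lemma~\ref{lem-surgery} to innermost discs in $\partial B$ until $\partial N$ misses $\partial B$. Each annulus is thereby capped off to a disc or discarded. If $N$ still meets $B$, then it contains $\partial B$, since it is connected and does not lie in $B$. In that case Lemma~\ref{lem-cut} shows that the part of $N$ outside $B$ is a witness. Hence so is $N\cup B$, and we replace $N$ by it.

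Now $\partial N\cap\Delta$ consists of discs. Outside $\Int\Delta$ we have only discarded components, so $N$ is still normal and $h(N)$ is still minimal. Treat all the tetrahedra in turn. We then have:
\begin{itemize}
\item[(i)] For each component $F$ of $\partial N$, the graph $F\cap X$ is connected and its fundamental group maps onto $\pi_1(F)$. Indeed, $F$ is obtained from it by attaching discs.
\item[(ii)] $N\cap X$ is connected. Indeed, $N$ is connected, and each piece into which disjoint proper discs cut a tetrahedron $\Delta$ meets $\partial\Delta$ in a connected set.
\end{itemize}
We claim that this $N$ is bounded by spheres. Suppose that it is not.

\smallskip
\emph{Step 2. There are a class $\varphi\in H^1(N;\bbZ)$, a component $F$ of $\partial N$ and a witness $N'\subset\Int N$ such that $\varphi|_F\neq0$ and $\varphi|_{N'}=0$.}
By Poincar\'e-Lefschetz duality, the image of $H^1(N;\bbQ)$ in $H^1(\partial N;\bbQ)\neq0$ has half the dimension of that space. This gives $\varphi$ and $F$.

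Let $S\subset N$ be a compact oriented properly embedded surface dual to $\varphi$. Suppose that some component of $S$ is not $\pi_1$-injective in $N$. Then some side of some component is not $\pi_1$-injective in $N$ cut along $S$, since the edge groups of a graph of groups inject. So (E) provides a disc along which to compress $S$. Compression preserves the dual class, and it replaces one component by one or two components, each of larger Euler characteristic. As connected surfaces have $\chi\leq2$, the process stops. Lemma~\ref{lem-cut} then gives, after a slight shrinking, a witness $N'\subset\Int N$ disjoint from $S$. Thus $\varphi|_{N'}=0$.

\smallskip
\emph{Step 3. We may take $N'$ normal.}
Among the witnesses $N'\subset\Int N$ with $\varphi|_{N'}=0$, minimize first the number of points of $\partial N'$ on edges, and then the number of circles in which $\partial N'$ meets triangles. Suppose that $\partial N'$ meets a triangle $\sigma$ in a circle, or in an arc with both ends on one side. This curve cuts off a disc $D\subset\sigma$ meeting at most one side. The arcs of $\partial N\cap\sigma$ join distinct sides and avoid the curve, so they avoid $D$. Hence $D\subset\Int N$.

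If there is a circle, apply Lemma~\ref{lem-surgery} to the disc of an innermost one. This removes the circle and creates no new intersection with $X$. If there is no circle, take an outermost such arc, and isotope $N'$ by pushing the arc across $D$ and just past the edge. This removes two points on edges. Both moves keep $N'$ inside $\Int N$ and keep $\varphi|_{N'}=0$, so both contradict minimality.

\smallskip
\emph{Step 4. The contradiction.}
Put $W=N\smallsetminus\Int N'$. The arcs of $\partial W=\partial N\sqcup\partial N'$ leave at most one hexagon in each triangle. Every hexagon of $N'$ or of $W$ lies in a hexagon of $N$. Therefore
$$
h(N')+\#\{\text{hexagons of }W\}\leq h(N).
$$
By the minimality of $h(N)$, the set $W\cap X$ consists of bands alone. Fibre each band by intervals running between its two arcs, with its two sides on edges as fibres. Then $W\cap X$ is an interval bundle over a finite graph, and the endpoints of the fibres make up $\partial W\cap X$.

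Let $E$ be the component of $W\cap X$ containing the connected graph $F\cap X$. Then $E$ meets $\partial N'$. Otherwise $E$ would be open and closed in $N\cap X$, hence equal to it by (ii), and the witness $N'$ would miss $X$ and lie in a tetrahedron.

The endpoints of the fibres of $E$ form a double cover of a connected graph. This cover meets both $F$ and $\partial N'$, so it is disconnected. Thus $E$ is a product $(F\cap X)\times[0,1]$, with one end equal to $F\cap X$ and the other in $\partial N'$. By (i), every loop in $F$ is then freely homotopic in $N$ to a loop in $N'$. This contradicts $\varphi|_F\neq0$ and $\varphi|_{N'}=0$.
\end{proof}

We can now prove the two theorems, beginning with the compact case.

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
Suppose that $\pi_1(M)$ is bad. By (D) and (B), some prime summand $P$ has a bad fundamental group $G$. Since $\bbZ$ is not bad, $P$ is irreducible.

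Suppose first that $P$ has boundary, or is closed and Haken. Let $\Sigma$ be a component of $\partial P$ in the first case, and a $\pi_1$-injective closed connected orientable surface of positive genus in the second. Apply Proposition~\ref{prop-spheres} to $P$ in the first case, and in the second to the piece given by Lemma~\ref{lem-cut} on cutting along $\Sigma$. We obtain a witness $N$ in $P$ which misses $\Sigma$ and is bounded by spheres. Each of these spheres bounds a ball in $P$, and that ball does not contain $N$. So every component of $P\smallsetminus N$ is an open ball. One of them contains $\Sigma$, which is absurd in both cases.

Thus $P$ is closed and non-Haken. By hypothesis it is not exceptional. By (A), the group $G$ is infinite and $P$ is not hyperbolic. So $P$ is Seifert. By (F), there are a cyclic normal subgroup $C$ of $G$ and a closed orientable surface group $\Lambda$ of finite index in $G/C$, which we may take to be normal. Let $K\subset G$ be the preimage of $[\Lambda,\Lambda]$. The group $[\Lambda,\Lambda]$ is free, being trivial or the group of a non-compact surface. It acts trivially on $C$, because $\operatorname{Aut}(C)$ is abelian. Hence $K\cong C\times[\Lambda,\Lambda]$. Moreover, $K$ is normal in $G$ with virtually abelian quotient. By (A), $G$ has the Haagerup property and is not bad, a contradiction.
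\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write the countable group $G=\pi_1(M)$ as the union of finitely generated subgroups $G_1\subset G_2\subset\cdots$. By (C), applied to the corresponding covers of $\Int M$, each $G_n$ is the group of a compact orientable $3$-manifold. By hypothesis there are no exceptional manifolds, so $G_n$ satisfies BCC by Theorem~\ref{thm-compact}.

Following Serre \cite[\S I.6.1]{Serre}, form the graph with vertex set $\coprod_n G/G_n$ and with an edge from each $gG_n$ to $gG_{n+1}$. Exactly one edge goes upwards from each vertex, and any two upward rays merge, so this graph is a tree. The group $G$ acts on it without inversions, and the vertex stabilizers are conjugates of the $G_n$. By (B), $G$ satisfies BCC.
\end{proof}

\end{document}
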